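\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,a4wide}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\claw}{\xrightarrow{\mathcal L}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{Isolating an arbitrary set of nodes in recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of random cuts needed to isolate a prescribed set of $\ell$ nodes in a random recursive tree of size $n$. Kuba and Panholzer found its limit law for fixed $\ell$, when the set consists of the first, the last, or randomly chosen labels. We determine the asymptotic distribution for every set of labels and every $1\le\ell\le n$. For $\ell=O(\log n)$ it is the law of an explicit infinitely divisible variable minus an independent minimum of beta variables. If $\ell/\log n\to\infty$, it is normal, whatever the labels are, unless the expected number of edges that need not be cut stays bounded. In that case this number has a Poisson limit. In particular, we obtain the limit laws for the three selection rules of Kuba and Panholzer over the whole range of $\ell$.
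\end{abstract}

\maketitle

\section{Introduction}

The random cutting of trees goes back to Meir and Moon \cite{MM70,MM74}. A uniformly chosen edge of a rooted tree is deleted, the part without the root is thrown away, and this is repeated until only the root is left. For simply generated trees the number of cuts has a Rayleigh limit law \cite{Pa06,Ja06}. Trees of logarithmic height behave differently, as Janson \cite{Ja04} showed for complete binary trees and Holmgren \cite{Ho11} for split trees. For random recursive trees, Drmota, Iksanov, M\"ohle and R\"osler \cite{DIMR} proved that the number $X_n$ of cuts satisfies
\begin{equation}\label{stable}
\frac{\log^2 n}{n}X_n-\log n-\log\log n\claw R^*,\qquad \E e^{\ii\theta R^*}=e^{\ii\theta\log|\theta|-\frac\pi2|\theta|}.
\end{equation}
A probabilistic proof is due to Iksanov and M\"ohle \cite{IM07}. Goldschmidt and Martin \cite{GM05} connected the procedure with the Bolthausen--Sznitman coalescent.

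\subsection{Isolation of several nodes}
A random recursive tree on $[n]=\{1,\dots,n\}$ is built by joining each node $i\ge2$ to a uniformly chosen node of $[i-1]$. Let $S\subset[n]$ be a set of $\ell\ge1$ labels, which we call \emph{marked}. We remove uniformly chosen edges one at a time, and discard every component without a marked node as soon as it appears. Let $X_{n;S}$ be the number of cuts made until all marked nodes are isolated.

This procedure was introduced by Kuba and Panholzer \cite{KP13}, who had earlier treated a single node with a very small or very large label \cite{KP08}. They considered
\[
R_{n,\ell}=X_{n;[\ell]},\qquad L_{n,\ell}=X_{n;[n]\setminus[n-\ell]},
\]
and the variable $Y_{n,\ell}$ that belongs to a uniformly random set of size $\ell$. For fixed $\ell$ they showed that $R_{n,\ell}$ obeys \eqref{stable}, and that $\frac{\log n}nL_{n,\ell}$ and $\frac{\log n}nY_{n,\ell}$ converge to the beta law $\beta(\ell,1)$. Bertoin \cite{Be15} explained and extended these results by means of the cut-tree. Baur and Bertoin \cite{BB14} gave multidimensional versions, and Berzunza \cite{Bz15} treated randomly chosen nodes in other trees of small height. In these limit laws the number of nodes is fixed, and their labels are extreme or random.

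We remove both restrictions: $S=S_n$ is an arbitrary sequence of sets. The outcome can be anticipated as follows. An early cut of an edge with label of order $\ell$ can save about $n/(\ell\log(n/\ell))$ later cuts, and there are about $\ell/\log(n/\ell)$ such early cuts. So the fluctuations should become Gaussian once $\ell$ exceeds $\log n$.

The generating functions of \cite{KP13} are tied to the particular selection rules, and our proofs are probabilistic instead. We use random removal times and the associated percolation process, as in \cite{Ja06,BB14,Bz15}. The idea of reducing the fluctuations to a triangular array indexed by nodes near the root comes from \cite{Ja04,Ho11}; see also \cite{Be14}. Arbitrary labels are handled by a variance inequality for the subtrees of a recursive tree (Lemma~\ref{forest}) and by moment bounds for clusters that avoid $S$ (Lemma~\ref{clusters}).

\subsection{Notation}
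We write $x^{\overline k}$ and $x^{\underline k}$ for rising and falling factorials, $x\vee y$ for the maximum, $\gamma$ for Euler's constant and $d_K$ for the Kolmogorov distance. The relation $f\lesssim g$ means $f=O(g)$, and $f\asymp g$ means $f\lesssim g\lesssim f$. Limits are taken as $n\to\infty$. Since $S_n$ is arbitrary, our estimates are uniform in $S$, and we may pass to subsequences when proving them. Throughout,
\[
N=\log n,\qquad m=\frac n\ell,\qquad \La=\log\frac{en}\ell,\qquad \La_j=\log\frac{en}j .
\]
Note that $\La_j-1\le\sum_{i=j}^{n-1}1/i\le\La_j$. The positions of the marked labels enter through
\[
\alpha_\lambda=\frac{0\vee\log(\lambda/\ell)}{\La}\in[0,1),\qquad
\Phi_j(s)=\sum_{\lambda\in S,\ \lambda>j}e^{-\alpha_\lambda s},\qquad
\rho(S)=\sum_{\substack{u<v\\ u,v\in[n]\setminus S}}\frac1{(v-1)\La_u}.
\]

\subsection{Auxiliary results about probability distributions}
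Let $V_S$ be a random variable in $[0,1]$ with
\[
\P\{V_S\ge x\}=\prod_{\lambda\in S}(1-x^{\alpha_\lambda}),\qquad 0<x\le1.
\]
If some $\alpha_\lambda$ vanishes, then $V_S=0$. Otherwise $V_S$ is a minimum of independent $\beta(\alpha_\lambda,1)$ variables, and $-\log V_S$ has the density
\begin{equation}\label{Vdens}
\sum_{\lambda\in S}\alpha_\lambda e^{-\alpha_\lambda s}\prod_{\lambda'\in S\setminus\{\lambda\}}(1-e^{-\alpha_{\lambda'}s})\le1 .
\end{equation}

Let $W_S$ be independent of $V_S$, with $\E e^{\ii\theta W_S}=e^{\Psi_S(\theta)}$, where
\begin{equation}\label{Psi}
\Psi_S(\theta)=\ii\theta\Big(1-\gamma+\sum_{j\ge1}\Big(\frac1j-\ind{j\notin S}I_j(\theta)\Big)\Big),\quad
I_j(\theta)=\int_0^\infty\frac{j\,s\,e^{-s}\,ds}{(j+\Phi_j(s)+\ii\theta Ne^{-s})^2}.
\end{equation}
This is an infinitely divisible law. Indeed, let $y$ be exponential with rate $j$, and let $\P\{s'\le s\mid y\}=e^{-y\Phi_j(s)}$. Attach an independent copy of $(y,s')$ to every point $s$ of a Poisson process of rate $1/N$ on $[0,\infty)$, and let $Z_j$ be the sum of the values $Nye^{-(s\vee s')}$. For smooth $H$ with $H(0)=0$ we have
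\begin{equation}\label{Hid}
H(xe^{-s_0})=\int_{s_0}^\infty xe^{-s}H'(xe^{-s})\,ds ,
\end{equation}
and this gives $\log\E e^{-\ii\theta Z_j}=-\ii\theta I_j(\theta)$. Hence $W_S$ has the law of $1-\gamma+\sum_j(1/j-\ind{j\notin S}Z_j)$ with independent $Z_j$. The series converges by \eqref{Ibounds} below.

We use three standard results.
\begin{itemize}
\item The Efron--Stein inequality \cite{St86}. Let $F$ be a function of independent variables, and let $F^{(i)}$ be obtained by resampling the $i$-th one. Then $\Var F\le\frac12\sum_i\E(F-F^{(i)})^2=\sum_i\E(F-F^{(i)})_+^2$.
\item The martingale central limit theorem \cite[Ch.~3]{HH80}. The row sums of a martingale difference array converge to $\mathcal N(0,1)$ if the sum of the conditional variances tends to $1$ in probability and the sum of the fourth moments tends to $0$.
\item The Poisson limit theorem for adapted indicators \cite{Fr74}. If their conditional probabilities $q_v$ satisfy $\sum q_v\to\mu$ and $\sum q_v^2\to0$ in probability, then their sum converges to $\mathrm{Po}(\mu)$.
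\end{itemize}

\subsection{Plan of the paper}
Section~\ref{results} contains the results. In Section~\ref{prelim} we decompose the number of cuts and prove the basic estimates. Sections~\ref{few}, \ref{linear} and \ref{many} treat the cases where $\ell/n$ tends to $0$, to a point of $(0,1)$, and to $1$. Section~\ref{rules} specializes the theorems to the three selection rules.

\section{Results}\label{results}

\begin{theorem}\label{main}
Let $S=S_n\subset[n]$ be arbitrary non-empty sets. There are $a_n$ and $b_n>0$ with $(X_{n;S}-a_n)/b_n\claw\mathcal N(0,1)$ if and only if
\[
\ell/\log n\to\infty\qquad\text{and}\qquad\rho(S)\to\infty .
\]
In this case the mean and the standard deviation may be taken for $a_n$ and $b_n$.
\end{theorem}

The second condition holds automatically if $\limsup\ell/n<1$. The next three theorems describe the distribution in all cases: every sequence of sets has a subsequence to which one of them applies.

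\begin{theorem}\label{thsmall}
If $\ell=O(\log n)$, then
\[
d_K\Big(X_{n;S},\ \frac n{\log n}(1-V_S)+\frac n{\log^2n}W_S\Big)\to0 .
\]
The variables $W_S-\log\log n$ are tight, and they converge to $R^*$ if $\ell=o(\log n)$.
\end{theorem}

\begin{theorem}\label{thnormal}
If $\ell/\log n\to\infty$ and $\limsup\ell/n<1$, then
\[
\frac{X_{n;S}-\E X_{n;S}}{\sqrt{\Var X_{n;S}}}\claw\mathcal N(0,1).
\]
If moreover $\ell=o(n)$, then $\E X_{n;S}=n/\La+O(n/\La^2)$ and
\[
\Var X_{n;S}\sim\frac{n^2}{\La^3}\,v(S),\qquad v(S)=\sum_{j\ge1,\ j\notin S}\int_0^\infty\frac{4j\,s\,e^{-2s}}{(j+\Phi_j(s))^3}\,ds,
\]
where $\frac12+o(1)\le\ell\,v(S)\le4$. If instead $\liminf\ell/n>0$, then $\Var X_{n;S}\asymp n$.
\end{theorem}

\begin{theorem}\label{thpoisson}
If $n-\ell=o(n)$, then $D=n-1-X_{n;S}$ satisfies
\[
\E D\asymp\rho(S),\qquad \Var D=(1+o(1))\,\E D,\qquad d_K(D,\mathrm{Po}(\E D))\to0 .
\]
\end{theorem}

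For the three selection rules these theorems take the following form.

\begin{coroll}\label{correls}
Put $\bar\ell=n-\ell$, and for a variable $X$ put $X^*=\frac{\log^2n}nX-\log n-\log\log n$.
\begin{enumerate}
\item[(i)] Let $\ell/\log n\to c\in[0,\infty)$. Then, with $0^0=1$,
\[
\E e^{\ii\theta R^*_{n,\ell}}\to c^{-c}(c+\ii\theta)^{c+\ii\theta}.
\]
If $c>0$, the characteristic functions of $L^*_{n,\ell}$ and $Y^*_{n,\ell}$ tend to $c\,(c+\ii\theta)^{\ii\theta-1}$. If $c=0$ and $\ell\to\infty$, then $-\frac\ell{\log n}L^*_{n,\ell}$ and $-\frac\ell{\log n}Y^*_{n,\ell}$ converge to the standard exponential law.
\item[(ii)] Let $\ell/\log n\to\infty$. Then $R_{n,\ell}$ and $Y_{n,\ell}$ are asymptotically normal if $\bar\ell/\sqrt n\to\infty$, and $L_{n,\ell}$ is asymptotically normal if $\bar\ell/\log n\to\infty$. For $\ell=o(n)$,
\[
\Var R_{n,\ell}\sim\frac{n^2}{\ell\log^3(n/\ell)},\qquad\Var L_{n,\ell}\sim\Var Y_{n,\ell}\sim\frac{2n^2}{\ell\log^3(n/\ell)} .
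\]
\item[(iii)] If $\bar\ell/\sqrt n\to a<\infty$, then $n-1-R_{n,\ell}\claw\mathrm{Po}(a^2/4)$ and $n-1-Y_{n,\ell}\claw\mathrm{Po}\big(a^2\log\frac{3\sqrt3}4\big)$. If $\bar\ell/\log n\to a<\infty$, then $n-1-L_{n,\ell}\claw\mathrm{Po}(a/2)$.
\end{enumerate}
\end{coroll}

Thus the stable law of \cite[Theorem~1]{KP13} holds exactly for $\ell=o(\log n)$. Theorem~\ref{thsmall} also covers the single labels that lie between the two extremes considered in \cite{KP08}.

\begin{coroll}\label{single}
The variable $X_{n;\{j\}}$ obeys \eqref{stable} if and only if $\log j=o(\log n/\log\log n)$. If $\log j/\log n\to a\in(0,1]$, then $\frac{\log n}nX_{n;\{j\}}\claw\beta(1,a)$.
\end{coroll}

\noindent\textbf{Remark.} We do not obtain rates of convergence. When $\ell/n$ tends to a point of $(0,1)$, we determine the variance only up to constant factors.

\section{Preliminaries}\label{prelim}

\subsection{Decomposing the number of cuts}
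Let $\pi_i$ be the parent of $i\ge2$. We call $\{\pi_i,i\}$ the edge $i$, and remove it at a standard exponential time $t_i$, its \emph{clock}. All these variables are independent. We put $\omega_i=(\pi_i,t_i)$ and $t_1=0$. Edges of discarded components are removed as well, which does not affect the procedure. An edge is \emph{saved} if its component just before the removal contains no marked node. The number of saved edges is $D=n-1-X_{n;S}$.

Whenever a time $t$ is under consideration, we write $p=e^{-t}$. Let $T$ be the tree without its clocks, and let $T_j$ be the subtree rooted at $j$. The \emph{cluster} $C_j(t)$ consists of the nodes of $T_j$ still connected to $j$ at time $t$, and $c_j(t)$ is its size. Let $\tau_j\in[0,\infty]$ be the first time at which $C_j(t)\cap S=\emptyset$.

Let $e_j$ be the number of edges whose component just before the removal has root $j$, and let $d_j$ be the number of saved edges among them. Then
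\[
\sum_{j\le n}e_j=n-1,\qquad\sum_{j\le K}e_j=R_{n,K},\qquad D=\sum_{j\le n}d_j .
\]
The variable $d_j$ counts the edges removed from $C_j$ after time $t_j\vee\tau_j$. Given $T$, edges are removed from $C_j$ at rate $c_j(t)-1$. By compensation,
\begin{equation}\label{comp}
A_j=\int_{t_j\vee\tau_j}^\infty(c_j(t)-1)\,dt\quad\text{satisfies}\quad
\E(d_j-A_j\mid T)=0,\quad\E((d_j-A_j)^2\mid T)=\E(A_j\mid T).
\end{equation}

We shall use the norm $\|y\|_*=\|\E(y^2\mid T)^{1/2}\|_4$. By \eqref{comp}, $\|d_j-A_j\|_*\le\|A_j\|_*^{1/2}$. Let $j\ge2$, and let $F(t)$ be determined by $T_j$ and its clocks, so that it does not involve $t_j$. Since $\P\{t_j<t\}\le t$, Minkowski's inequality gives
\begin{equation}\label{mink}
\Big\|\int_{t_j}^\infty F(t)\,dt\Big\|_*\le\int_0^\infty t^{1/2}\|F(t)\|_4\,dt,\qquad
\E\Big|\int_{t_j}^\infty F(t)\,dt\Big|\le\int_0^\infty t\,\|F(t)\|_4\,dt .
\end{equation}

\subsection{A variance inequality}
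Deleting the edges $2,\dots,K$ leaves trees $\cT_1,\dots,\cT_K$ with roots $1,\dots,K$. We regard them together with their labels and clocks.

\begin{lemma}\label{forest}
For bounded functions $f_i$ we have $\Var\sum_if_i(\cT_i)\le2\sum_i\Var f_i(\cT_i)$. Consequently, if $K<K'\le n$ and each $y_j$ is a bounded function of $T_j$, its clocks and $t_j$, then
\begin{equation}\label{block}
\Var\sum_{K<j\le K'}y_j\le5\,\frac{K'}K\sum_{K<j\le K'}\|y_j\|_*^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge K$ let $\cF_j=\sigma(\omega_2,\dots,\omega_j)$, and let $\cT_i^j$ be the restriction of $\cT_i$ to $[j]$. Node $j+1$ is attached to each node of $\cT_i^j$ with probability $1/j$. So each $(\cT_i^j)_j$ is a Markov chain for this filtration, and $\E(f_i(\cT_i)\mid\cF_j)=f_{i,j}(\cT_i^j)$ for some function $f_{i,j}$.

In step $j+1$ exactly one tree changes, say the one with index $\iota$. Put
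\begin{equation}\label{xi}
\xi=f_{\iota,j+1}(\cT_\iota^{j+1})-f_{\iota,j+1}(\cT_\iota^{j}).
\end{equation}
Up to $\cF_j$-measurable terms, the increment of the Doob martingale is $\xi\ind{\iota=i}$ for $f_i(\cT_i)$, and $\xi$ for the sum. Condition on $\cF_j$, and put $q_i=\P\{\iota=i\}$, $x_i=\E(\xi\mid\iota=i)$ and $v_i=\Var(\xi\mid\iota=i)$. Then
\[
\Var\xi=\sum_iq_iv_i+\frac12\sum_{i\ne i'}q_iq_{i'}(x_i-x_{i'})^2\le2\sum_i\big(q_iv_i+q_i(1-q_i)x_i^2\big)=2\sum_i\Var(\xi\ind{\iota=i}).
\]
Taking expectations and summing over $j$ proves the first claim.

Now let $\nu_j$ be the number of nodes of $[K']$ in the tree $\cT_i$ that contains $j$. The first claim and the Cauchy--Schwarz inequality bound the left side of \eqref{block} by
\[
2\sum_j\E(\nu_jy_j^2)\le2\sum_j\|\nu_j\|_2\,\|y_j\|_*^2 .
\]
The sizes of the trees form a P\'olya urn, whose draws are exchangeable. Hence $\E\nu_j^{\overline2}=\E\nu_{K+1}^{\overline2}=6K'(K'+1)/((K+1)(K+2))\le6(K'/K)^2$.
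\end{proof}

\subsection{Moment estimates}
The size of $C_j(t)\cap[i]$ is a Markov chain in $i\ge j$. From the value $c$ it increases by one with probability $pc/i$; this is the urn described in \cite[Section~2.1]{BB14}.

\begin{lemma}\label{clusters}
Fix $k,r\ge0$, and let $j<\lambda_1<\dots<\lambda_r\le n$. Then
\begin{equation}\label{mom}
\E\big(c_j(t)^{\overline k}\,\ind{\lambda_1,\dots,\lambda_r\in C_j(t)}\big)=(k+r)!\Big(\frac nj\Big)^{kp}\prod_{a=1}^r\frac pj\Big(\frac j{\lambda_a}\Big)^{1-p}\cdot e^{O(1/j)} .
\end{equation}
For $j=1$ and $t\le1$ the same expectation equals $n^{\overline k}\,n^{-k(1-p)}\prod_a\lambda_a^{-(1-p)}\,e^{O(t)}$. In particular,
\begin{equation}\label{conc}
\E c_1(t)=n^pe^{O(t)},\qquad\Var c_1(t)\lesssim(t+1/n)\,n^{2p}\qquad(t\le1).
\end{equation}
Furthermore,
\begin{equation}\label{four}
\|c_j(t)-1\|_4\lesssim\min(1,p\La_j)^{1/4}e^{p\La_j},\qquad\text{and}\qquad\|c_j(t)\ind{\tau_j\le t}\|_4\lesssim\frac mp\quad\text{if }j\le\frac\ell2 .
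\end{equation}
\end{lemma}

\begin{proof}
The step from $i$ to $i+1$ multiplies the conditional mean of $c^{\overline k}$ by $1+kp/i$. On the event that $i+1$ joins the cluster, it turns $c^{\overline k}$ into $\frac{pc}i(c+1)^{\overline k}=\frac pic^{\overline{k+1}}$. Working backwards from $n$, we find that the expectation equals
\begin{equation}\label{exact}
(k+r)!\prod_{a=1}^r\frac p{\lambda_a-1}\prod_{\substack{j\le i<n\\ i+1\notin\{\lambda_1,\dots,\lambda_r\}}}\Big(1+\frac{k_ip}i\Big),\qquad k_i=k+\#\{a:\lambda_a>i\}.
\end{equation}
This gives \eqref{mom}. For $j=1$, divide \eqref{exact} by its value $n^{\overline k}$ at $t=0$, and use
\[
\log\frac{i+k_ip}{i+k_i}=-(1-p)\frac{k_i}i+O\Big(\frac t{i^2}\Big).
\]
The first bound in \eqref{four} follows from $\E(c_j(t)-1)^4\le\E c_j(t)^{\overline4}-24\le24(e^{4p\La_j}-1)$.

For the second bound let $c=|C_j(t)\cap[i]|$, and put $w_i=\E(c^{\overline4}\ind{C_j(t)\cap[i]\cap S=\emptyset})/i^{\overline4}$. If $i+1\notin S$, then $w_{i+1}\le w_i$, because $1+4p/i\le(i+1)^{\overline4}/i^{\overline4}$. If $i+1\in S$, the cluster remains unmarked with probability $1-pc/i$. Since $c/i\ge\frac13(c^{\overline4}/i^{\overline4})^{1/4}$, Jensen's inequality gives
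\[
w_{i+1}\le w_i-\tfrac p3w_i^{5/4},\qquad\text{and hence}\qquad w_{i+1}^{-1/4}\ge w_i^{-1/4}+\tfrac p{12}.
\]
At least $\ell/2$ marked labels exceed $j$, so $w_n^{1/4}\le24/(p\ell)$.
\end{proof}

\begin{lemma}\label{tails}
Let $1\le K<n$.
\begin{enumerate}
\item[(a)] $\Var\sum_{j>K}d_j\lesssim n^2/(K\La_K^3)$.
\item[(b)] If $K\le\ell/2$, then
\[
\Var\sum_{j=2}^Kd_j\lesssim\frac{Km^2}{\La^3}\log^5\frac{e\ell}K,\qquad\E\sum_{j=2}^Kd_j\lesssim\frac{Km}{\La^2}\log^3\frac{e\ell}K .
\]
\item[(c)] If $\ell\ge2$, then $\|d_1\|_2\lesssim m\La^{-1}\log^2(e\ell)$. If $2\le\ell\le\La^2$, then $\|d_1\|_2\lesssim m/\La$.
\item[(d)] If $y=\log(n/K)\ge2$, then
\[
n-1-\E\sum_{j>K}d_j=\frac ny+\frac n{y^2}+O\Big(\frac n{y^3}+\frac\ell K\,\frac n{y^2}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in\{0,\frac12,1\}$. Splitting the integral at $t=1$, and using $1-p\ge t/2$ for $t\le1$, we get
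\begin{equation}\label{int}
\int_0^\infty t^a\min(1,py)^{1/4}e^{py}\,dt\lesssim e^yy^{-1-a}\qquad(y\ge1).
\end{equation}
Hence $\int t^a\|c_j(t)-1\|_4\,dt\lesssim(n/j)\La_j^{-1-a}$.

For $j\le\ell/2$ put $u=\log(\ell/j)$ and $t_0=\log(1+u/\La)\le u/\La$, so that $e^{-t_0}\La_j=\La$. Use the second bound of \eqref{four} for $t\le t_0$. For $t>t_0$ use the first one, together with \eqref{int} for $y=\La$. This gives
\[
\int_0^\infty t^a\|(c_j(t)-1)\ind{\tau_j\le t}\|_4\,dt\lesssim me^{t_0}t_0^{1+a}+m\Big(\frac{t_0^a}\La+\frac1{\La^{1+a}}\Big)\lesssim\frac{m(1+u)^{2+a}}{\La^{1+a}} .
\]
By \eqref{comp} and \eqref{mink} we conclude that $\|d_j\|_*\lesssim(n/j)\La_j^{-3/2}$ for all $j\ge2$, and that
\[
\|d_j\|_*\lesssim m\La^{-3/2}(1+u)^{5/2},\qquad\E d_j\lesssim m\La^{-2}(1+u)^3\qquad(2\le j\le\ell/2).
\]
Now apply \eqref{block} to dyadic blocks of indices, and add the standard deviations. Up to logarithmic factors they decrease geometrically away from $K$. This proves (a) and (b).

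The case $a=0$ gives the first claim of (c), and shows that the times $t>t_0$ contribute $O(m/\La)$ to $\|A_1\|_2$. Let $\ell\le\La^2$ and $t\le t_0\lesssim\La^{-1}\log(e\La)$. We distinguish whether or not $c_1(t)<\frac12\E c_1(t)$. Then \eqref{conc} and \eqref{four} give
\[
\P\{\tau_1\le t\}\lesssim t+1/n+(m/n^p)^4,\qquad\text{where }m/n^p\lesssim e^{-\La(t_0-t)} .
\]
By H\"older's inequality, $\|c_1(t)\ind{\tau_1\le t}\|_2\lesssim m(t^{1/4}+n^{-1/4}+e^{-\La(t_0-t)})$. The integral over $[0,t_0]$ is $O(m/\La)$, which proves (c).

The left side of (d) equals $\E R_{n,K}+\sum_{j>K}\E(e_j-d_j)$. The expected number of nodes connected to $[K]$ at time $t$ is $K\prod_{i=K}^{n-1}(1+p/i)=Ke^{py+O(p(1-p)/K)}$. Therefore
\[
\E R_{n,K}=K-1+K\int_0^1\Big(\prod_{i=K}^{n-1}\Big(1+\frac pi\Big)-1\Big)\frac{dp}p=\frac ny+\frac n{y^2}+O\Big(\frac n{y^3}+\frac n{Ky^2}\Big).
\]
Finally, by \eqref{int} and by \eqref{mom} with $k=r=1$,
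\[
0\le\E(e_j-d_j)\le\int_0^\infty(1-p)\,\E\big((c_j(t)-1)\,|C_j(t)\cap S|\big)\,dt\lesssim\Big(\ind{j\in S}+\frac\ell j\Big)\frac n{j\La_j^2}.
\]
The sum over $j>K$ is $O(\ell n/(Ky^2))$.
\end{proof}

\section{Isolating $o(n)$ nodes}\label{few}

In this section $\ell=o(n)$. We put $\kappa=N$ if $\ell=O(N)$, and $\kappa=\ell$ if $\ell/N\to\infty$. Fix a small $\eps>0$, and let
\[
b=\frac n{\kappa\La},\qquad K=\lceil\eps\kappa\rceil,\qquad K'=\lceil\kappa/\eps\rceil,\qquad J=\{K+1,\dots,K'\}.
\]
For $j\in J$ we have $|\log(j/\ell)|=O(\log\La)$, and so $\La_j\sim\La$. Implied constants may depend on $\eps$, except in bounds where $\eps$ is displayed. Such bounds are meant for $n$ large in terms of $\eps$.

\subsection{Reduction to independent summands}
Let $\hat\tau_j$ be defined like $\tau_j$, but with the edges $2,\dots,K'$ never removed. Let $\cG$ be generated by $T$ and the clocks $t_i$ with $i>K'$. Put
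\[
\tilde d_j=\frac{|T_j|}\La e^{-\La(t_j\vee\hat\tau_j)},\qquad j\in J.
\]
Both $|T_j|$ and $\hat\tau_j$ are $\cG$-measurable. Hence the $\tilde d_j$ are independent given $\cG$. For integers $a\ge1$ we have $\E(\tilde d_j^a\mid\cG)\le(|T_j|/\La)^a/\La$, so \eqref{mom} with $t=0$ gives
\begin{equation}\label{condmom}
\|\E(\tilde d_j^a\mid\cG)\|_4\lesssim b^a/\La .
\end{equation}

\begin{lemma}\label{window}
Uniformly in $j\in J$, we have $\|d_j-\tilde d_j\|_*=o(b/\sqrt\La)$, $\E(d_j-\tilde d_j)=o(b/\La)$, and
\begin{equation}\label{second}
\E\tilde d_j^2=\ind{j\notin S}\frac{n^2}{\La^3}\int_0^\infty\frac{4jse^{-2s}\,ds}{(j+\Phi_j(s))^3}+o\Big(\frac{b^2}\La\Big).
\end{equation}
If $\kappa=N$, then also, for fixed $\theta$,
\begin{equation}\label{cfj}
\E\exp(-\ii\theta\tilde d_jN^2/n)-1=-\ii\theta\,\ind{j\notin S}I_j(\theta)+o(1/\La).
\end{equation}
\end{lemma}

\begin{proof}
For $j\in S$ we have $d_j=\tilde d_j=0$, so let $j\notin S$. Fix $s>0$ and put $t=s/\La$. We make two observations.

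First, $j|T_j|/n$ converges to a standard exponential variable by \eqref{mom}, and so $\log|T_j|\sim\La$ in probability. Given its size, $T_j$ is a random recursive tree. Thus \eqref{conc} gives $c_j(t)=(e^{-s}+o_P(1))|T_j|$.

Second, $\tau_j\le\hat\tau_j$. The event $\tau_j\le t<\hat\tau_j$ requires that some edge of $T_j$ with label at most $K'$ has been removed by time $t$. This has probability at most $tK'/j\to0$.

All moments of $j|T_j|/n$ are bounded. So the two observations show that
\[
F(t)=(c_j(t)-1)\ind{\tau_j\le t}-|T_j|e^{-\La t}\ind{\hat\tau_j\le t}
\]
satisfies $\|F(s/\La)\|_4=o(n/\kappa)$. By \eqref{four}, $\|F(s/\La)\|_4\lesssim e^{-s/3}n/\kappa$ for $s\le\La$, and the times $t>1$ contribute $O(\sqrt{n/\kappa})$ to the integrals in \eqref{mink}. Since $A_j-\tilde d_j=\int_{t_j}^\infty F(t)\,dt$, the first two claims follow from \eqref{mink}, dominated convergence and \eqref{comp}.

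Next let $M=|C_j(t)\cap S|$, and assume that $\Phi_j(s)/j\to\varphi$; this ratio is bounded. For $\lambda>j$ we have $(j/\lambda)^{1-p}=(1+o(1))e^{-\alpha_\lambda s}$, uniformly in $\lambda$. Summing \eqref{mom} over distinct marked labels gives
\[
\E\Big(\big(c_j(t)\,(j/n)^p\big)^kM^{\underline r}\Big)\to(k+r)!\,\varphi^r .
\]
These are the moments of a pair $(W,M')$ in which $W$ is standard exponential and $M'$ is Poisson with mean $\varphi W$ given $W$. They determine its law. By the two observations, we obtain for every continuous $G$ of polynomial growth
\[
\E\big(G(j|T_j|/n)\,\ind{\La\hat\tau_j\le s}\big)=\int_0^\infty G(w)\,e^{-w(1+\Phi_j(s)/j)}\,dw+o(1).
\]
By \eqref{Hid} and the independence of $t_j$,
\[
\E H(\tilde d_j/b)=\int_0^\infty(1-e^{-s/\La})\,\E\big(xH'(x)\ind{\La\hat\tau_j\le s}\big)\,ds,\qquad x=\frac{\kappa|T_j|}ne^{-s}.
\]
Take $H(x)=x^2$, or $H(x)=e^{-\ii\theta x}-1$ with $b\sim n/N^2$. Dominated convergence and evaluation of the integral over $w$ give \eqref{second} and \eqref{cfj}.
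\end{proof}

By Lemma~\ref{window} and \eqref{block},
\begin{equation}\label{replace}
\Var\sum_{j\in J}(d_j-\tilde d_j)=o(\kappa b^2/\La),\qquad\E\sum_{j\in J}(d_j-\tilde d_j)=o(\kappa b/\La).
\end{equation}

\subsection{At most logarithmically many nodes}
Here $\ell=O(N)$. Thus $\kappa=N$, $\La=N+O(\log N)$ and $b\sim n/N^2$.

\begin{lemma}\label{Wlemma}
The variables $W_S-\log N$ are tight. Moreover, $-\operatorname{Re}\Psi_S(\theta)\asymp|\theta|$ for $|\theta|$ larger than a constant, uniformly in $n$. In particular, the $W_S$ have uniformly bounded densities.
\end{lemma}

\begin{proof}
Put $a=j+\Phi_j(s)\in[j,j+\ell]$ and $y=\theta Ne^{-s}$. We have $|j/(a+\ii y)^2-1/j|\le2(\ell+|y|)/j^2$, and $j|y|/(a^2+y^2)\le e^{-|s-\log(|\theta|N/j)|}$. Therefore
\begin{equation}\label{Ibounds}
|\theta I_j(\theta)|\lesssim\frac1N\log\Big(1+\frac{|\theta|N}j\Big),\qquad\Big|I_j(\theta)-\frac1j\Big|\le\frac{2(\ell+|\theta|N)}{j^2}.
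\end{equation}
Use the first bound for $j\le N$ and the second for $j>N$. They show that $\Psi_S(\theta)-\ii\theta\log N\to0$ as $\theta\to0$, uniformly in $n$. This gives tightness. Next,
\[
-\operatorname{Re}\Psi_S(\theta)=\sum_{j\notin S}\int_0^\infty\frac{2\theta^2N\,j\,a\,s\,e^{-2s}}{(a^2+y^2)^2}\,ds .
\]
The upper bound follows from $\sum_j(j^2+y^2)^{-1}\le2/|y|$. If $|\theta|N\ge2\ell$, at least $|\theta|N$ unmarked indices lie in $(|\theta|N,3|\theta|N]$, and each contributes an amount of order $1/N$. This gives the lower bound.
\end{proof}

The root produces the variable $V_S$. Put $t^*=2\log N/\La$ and $V=e^{-\La\min(\tau_1,t^*)}$.

\begin{lemma}\label{root}
We have $d_1=(1+o_P(1))\frac nNV+o_P(b)$ and $d_K(V,V_S\vee N^{-2})\to0$. With probability tending to one, $V$ equals the $\cG$-measurable variable $e^{-\La\min(\hat\tau_1,t^*)}$.
\end{lemma}

\begin{proof}
Apply \eqref{conc} and Chebyshev's inequality at $\lceil\log^2N\rceil+1$ equidistant points of $[0,t^*]$. Since $c_1$ is monotone, we obtain $c_1(t)=(1+o_P(1))ne^{-\La t}$ uniformly on this interval. By \eqref{four}, $\E\int_{t^*}^\infty(c_1(t)-1)\,dt\lesssim n/N^3$. By \eqref{comp}, $d_1-A_1=O_P(\sqrt n)$. This proves the first claim.

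The second claim is trivial if $1\in S$. Otherwise let $t=s/\La\le t^*$ and $M=|C_1(t)\cap S|$. Let $M'$ be a sum of independent indicators with means $e^{-\alpha_\lambda s}$, $\lambda\in S$. We have $(1-p)\log\lambda=\alpha_\lambda s+O(\log^2N/N)$. So Lemma~\ref{clusters} gives $\E M^{\underline r}=(1+o(1))\E M'^{\,\underline r}$ for every fixed $r$, uniformly in $s$. Hence $\P\{M=0\}-\P\{M'=0\}\to0$. This follows from the Bonferroni inequalities if $\E M'$ is bounded, and from Chebyshev's inequality if $\E M'\to\infty$. The two probabilities are $\P\{\La\tau_1\le s\}$ and $\P\{V_S\ge e^{-s}\}$.

For the last claim, choose in a $\cG$-measurable way a marked node that stays connected to the root until $\hat\tau_1$ when the edges $2,\dots,K'$ are kept. Since $\E\sum_{v\le K'}2^{\operatorname{depth}(v)}=K'(K'+1)/2$, its path to the root contains $O_P(\log K')$ of these edges. With probability tending to one, none of them is removed by time $t^*$.
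\end{proof}

\begin{proof}[Proof of Theorem~\ref{thsmall}]
Define $W$ by $X_{n;S}=\frac nN+\frac n{N^2}W-d_1$. We first dispose of the indices outside $J$. For $2\le j\le K$, \eqref{four} gives $\E(d_j\mid t_j)\lesssim\frac n{jN}e^{-Nt_j/3}+\sqrt n$. Hence $\E\min(1,d_j/b)\lesssim N^{-1}\log(eN/j)$, and the sum over these $j$ is $O(\eps\log\frac1\eps)$. For $j>K'$, Lemma~\ref{tails}(a) and (d) give
\[
n-1-\sum_{j>K'}d_j=\frac nN+\frac n{N^2}\big(1+\log K'+\text{error}\big),
\]
with an error of $L^2$-norm $O(\sqrt\eps)$. Together with \eqref{replace} this yields
\begin{equation}\label{Wdec}
W=1-\gamma+\sum_{j\le K'}\frac1j-\frac{N^2}n\sum_{j\in J}\tilde d_j+\eta,\qquad\E\min(1,|\eta|)=O(\sqrt\eps).
\end{equation}

Let $z_j=\E(\exp(-\ii\theta\tilde d_jN^2/n)-1\mid\cG)$. By \eqref{condmom}, $\|z_j\|_4\lesssim1/N$. Hence $\E\sum|z_j|^2\to0$, and $\Var\sum z_j\to0$ by \eqref{block}. By conditional independence and \eqref{cfj},
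\[
\E\Big(\exp\Big(-\ii\theta\frac{N^2}n\sum_{j\in J}\tilde d_j\Big)\,\Big|\,\cG\Big)=\prod_{j\in J}(1+z_j)=\exp\Big(-\ii\theta\sum_{j\in J\setminus S}I_j(\theta)\Big)+o_P(1).
\]
By \eqref{Ibounds}, the terms of \eqref{Psi} that are missing here and in \eqref{Wdec} sum to $O(\eps\log\frac1\eps)$. We use the last claim of Lemma~\ref{root} and then let $\eps\to0$. This gives, for every $\theta$,
\[
\E(e^{\ii\theta W}\mid V)-\E e^{\ii\theta W_S}\to0\quad\text{in probability.}
\]
By Lemma~\ref{Wlemma} and the continuity theorem, applied along subsequences, it follows that
\begin{equation}\label{condK}
\sup_x|\P\{W\le x\mid V\}-\P\{W_S\le x\}|\to0\quad\text{in probability.}
\end{equation}

Fix $\delta>0$. By Lemma~\ref{root}, with probability tending to one, $\frac{N^2}n(X_{n;S}-\frac nN)$ lies between the two variables $W-(1\pm\delta)NV\mp\delta$. By \eqref{condK} and Lemma~\ref{root}, we may replace $(W,V)$ in these variables by $(W_S,V_S\vee N^{-2})$, at a cost $o(1)$ in Kolmogorov distance. The shifts by $\delta$ and by at most $2/N$ cost $O(\delta)$, because $W_S$ has a bounded density. The factors $1\pm\delta$ cost $O(\delta)$ by \eqref{Vdens}. Letting $\delta\to0$ proves the approximation. The convergence of $W_S-\log N$ for $\ell=o(N)$ is computed in \eqref{limL} below.
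\end{proof}

\subsection{The normal limit law}\label{normalsub}
We now prove Theorem~\ref{thnormal} for $\ell=o(n)$. Here $\kappa=\ell$ and $\ell/\La\to\infty$.

If $j$ is the $i$-th unmarked positive integer, then $j\ge i$ and $i+\ell e^{-s}\le j+\Phi_j(s)\le i+\ell$. Hence
\[
\frac{1+o(1)}{2\ell}=\sum_{i\ge1}\frac i{(i+\ell)^3}\le v(S)\le\int_0^\infty\sum_{i\ge1}\frac{4se^{-2s}}{(i+\ell e^{-s})^2}\,ds\le\frac4\ell .
\]
Thus $\sigma^2:=n^2v(S)/\La^3\asymp\ell b^2/\La$. The indices $j>K'$ contribute $O(\eps/\ell)$ to $v(S)$. The indices $j\le K$ contribute $O(\sqrt\eps/\ell)$, because there $\Phi_j(s)\ge\frac12\ell e^{-s}$ and $j/(j+\Phi_j)^3\le j^{-1/2}\Phi_j^{-3/2}$. By \eqref{second},
\[
\sum_{j\in J}\E\tilde d_j^2=(1+O(\sqrt\eps))\,\sigma^2 .
\]

By Lemma~\ref{tails}(c), $\|d_1\|_2=o(\sigma)$; here the second bound is used if $\ell\le\La^2$, and the first one otherwise. Let $\mu_j=\E(\tilde d_j\mid\cG)$. By \eqref{condmom} and \eqref{block}, $\Var\sum\mu_j\lesssim\ell b^2/\La^2=o(\sigma^2)$. Together with \eqref{replace} and Lemma~\ref{tails}(a) and (b), this shows
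\begin{equation}\label{L2}
\Big\|D-\E D-\sum_{j\in J}(\tilde d_j-\mu_j)\Big\|_2^2=O\Big(\eps\log^5\frac1\eps\Big)\sigma^2 .
\end{equation}

Given $\cG$, the summands in \eqref{L2} are independent and centred. We check Lyapunov's conditions with \eqref{condmom} and \eqref{block}. First, $\E\sum\mu_j^2=o(\sigma^2)$ and $\Var\sum\E(\tilde d_j^2\mid\cG)\lesssim\ell b^4/\La^2=o(\sigma^4)$. So the conditional variance of the sum is $\sum\E\tilde d_j^2+o(\sigma^2)$ in $L^1$. Second, $\sum\E\tilde d_j^3\lesssim\ell b^3/\La=o(\sigma^3)$. Hence the sum is asymptotically normal with variance $(1+O(\sqrt\eps))\sigma^2$. Letting $\eps\to0$ in \eqref{L2} gives the limit law and $\Var D\sim\sigma^2$.

The formula for the mean follows from Lemma~\ref{tails}(b) and (d) with $K=\lfloor\ell/2\rfloor$, since $\E d_1=o(\sigma)=o(n/\La^2)$.\qed

\section{Isolating a positive proportion of the nodes}\label{linear}

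We complete the proof of Theorem~\ref{thnormal}. Let $\min(\ell,n-\ell)\ge cn$ for some $c>0$.

\subsection{The order of the variance}
Lemma~\ref{tails} gives $\Var D=O(n)$. For the lower bound, condition on $T$ and on all clocks except those of the unmarked leaves. This determines which of the other edges are saved. It also determines, for each node $u$ with an unmarked leaf as a child, the time $s_u$ from which $u$ is no longer connected to $S$. The edge of an unmarked leaf $v$ is saved if and only if $t_v>s_{\pi_v}$. These events are conditionally independent. So it suffices to show that the expected number of unmarked leaves $v$ with $s_{\pi_v}\in[1,2]$ is of order $n$.

Take unmarked labels $u<v$ and a marked label $w$, all larger than $cn/2$. There are of order $n^3$ such triples. We require that $v$ is a leaf with parent $u$, and in addition:
\begin{itemize}
\item if $w<u$, that $\pi_u=w$, $t_u\in[1,2]$, and $u$ has no other child;
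\item if $w>u$, that $\pi_w=u$, $t_w\in[1,2]$, $t_u<1$, and $u$ has no third child.
\end{itemize}
This event has probability of order $n^{-2}$, because $\prod_{i>u}(1-\frac2{i-1})\gtrsim(u/n)^2$. It implies $s_u\in[1,2]$. For fixed $v$ these events are disjoint. Hence $\Var D\asymp n$.

\subsection{The limit law}
Let $K=\lceil\eps n\rceil$. By Lemma~\ref{tails}(b) and (c), $\Var\sum_{j\le K}d_j=O(\eps\log^5\frac1\eps)\,n$. So it suffices to prove, for each small $\eps$, that
\[
\sum_{j>K}d_j=\sum_{i\le K}f(\cT_i),\qquad\text{where } f(\cT_i)=\sum_{j\in\cT_i\setminus\{i\}}d_j\in[0,|\cT_i|],
\]
is asymptotically normal. Its variance is of order $n$.

We use the martingale from the proof of Lemma~\ref{forest}. Its increments are $\xi-\E(\xi\mid\cF_j)$, with $\xi$ as in \eqref{xi}. Since $0\le f_{i,j}(\cT)\le\frac nj|\cT|$, we have $|\xi|\le(|\cT_\iota^j|+1)/\eps$. All moments of $|\cT_i^j|$ are bounded for fixed $\eps$. So the increments have bounded fourth moments. For $a=1,2$ we can write
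\[
\E(\xi^a\mid\cF_j)=\frac1j\sum_{i\le K}g_{a,i,j}(\cT_i^j),\qquad|g_{a,i,j}(\cT)|\lesssim|\cT|^{a+1}.
\]
By Lemma~\ref{forest}, with $j$ in place of $n$, these conditional moments have variance $O(1/n)$. Hence each $\Var(\xi\mid\cF_j)$ differs from its mean by $O(n^{-1/2})$ in $L^1$. The sum of the conditional variances therefore differs from its mean by $O(\sqrt n)$, and the martingale central limit theorem applies.\qed

\section{Isolating almost all nodes}\label{many}

Let $U=[n]\setminus S$, with $2\le|U|=o(n)$; for $|U|\le1$ we have $D=0$. For $u\in U$ put
\[
h(u)=\sum_{v\in U,\,v>u}\frac1{v-1},\qquad r(u)=\frac{h(u)}{\La_u}\le1,\qquad\text{so that}\quad\rho=\rho(S)=\sum_{u\in U}r(u).
\]

\subsection{Removing the small labels}
Fix $0<\delta<1/20$. Let $K$ be the largest $u\in U$ with $r(u)>\delta$, or $K=0$ if there is none. Put $U'=U\setminus[K]$.

Suppose that $K\ge1$. Then $\delta<h(K)\le|U|/K$, so $\La_K\to\infty$. The $i$-th element $v$ of $U'$ satisfies $h(v)\ge h(K)-1-\log(1+i/K)$. Hence, for large $n$, the first $\lfloor Ke^{\delta\La_K/3}\rfloor$ elements of $U'$ exist and have $r(v)\ge\delta/2$. It follows that $K\La_K^5=o(\rho)$. Note also that $\La_1^4\lesssim K\La_K^4$. By Lemma~\ref{tails}(b) and (c), we therefore have in all cases
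\begin{equation}\label{cutK}
\E\sum_{j\le K}d_j+\Var\sum_{j\le K}d_j=o(\rho),\qquad\sum_{u\in U'}r(u)\sim\rho .
\end{equation}

For $u\in U'$ let $\eta_u$ be the largest clock of a marked child of $u$, or $0$ if there is none. Put $x_u=e^{-\eta_u}$. We have $\sum_{i\in S,\,i>u}1/(i-1)\ge(1-\delta)\La_u-1$. So for distinct $u,v\in U'$ and $p,p'\in[0,1)$,
\begin{equation}\label{xu}
\P\{x_u>p,\ x_v>p'\}\lesssim e^{-(1-\delta)(p\La_u+p'\La_v)} .
\end{equation}
In particular, $\E x_u^ax_v^{a'}\lesssim\La_u^{-a}\La_v^{-a'}$ for fixed integers $a,a'\ge0$.

\subsection{Reduction to isolated edges}
Consider an edge $v$ with both endpoints in $U'$. Let $B_v$ be its component, just before its removal, in the forest induced on $U'$. Let $u$ be the root of $B_v$, and put
\[
\chi_v=\ind{t_v>t_u\text{ and }t_v>\eta_w\text{ for all }w\in B_v},\qquad\chi^\circ_v=\ind{t_v>\eta_v\vee\eta_{\pi_v}\vee t_{\pi_v}} .
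\]
For all other edges put $\chi_v=\chi_v^\circ=0$. Then $\sum_{j>K}d_j=\sum_v\chi_v$. Let $D^\circ=\sum_v\chi_v^\circ$ and $Z=\sum_v(\chi_v-\chi_v^\circ)$.

\begin{lemma}\label{Zlemma}
$\E|Z|+\Var Z\lesssim\delta\rho$.
\end{lemma}

\begin{proof}
Call $v$ \emph{exceptional} if $|B_v|\ge3$ and $t_v>\eta_u$, where $u$ is the root of $B_v$. Only exceptional edges can have $\chi_v\ne\chi_v^\circ$.

Let $\omega_i'$ be an independent copy of $\omega_i$. Say that $i$ \emph{touches} $v$ if $i\in B_v$, or if $\omega_i$ or $\omega_i'$ lies in $B_v\times(t_v,\infty)$. If $i$ does not touch $v$, then replacing $\omega_i$ by $\omega_i'$ changes none of $B_v$, $\chi_v$ and $\chi_v^\circ$. Let $m_i$ be the number of exceptional edges touched by $i$. Then $|Z-Z^{(i)}|\le m_i+m_i'$, where $m'_i$ is the same count with $\omega_i$ and $\omega_i'$ exchanged. The Efron--Stein inequality gives $\Var Z\le2\sum_i\E m_i^2$.

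Each $B_v$ counted by $m_i$ contains $i$, $\pi_i$ or $\pi_i'$. The sets $B_v$ that contain a given node are strictly nested, so any $a$ of them have total size at least $a^2/2$. Hence $m_i^2\le6\sum|B_v|$, where the sum is over the edges counted by $m_i$.

Let $c=c_u'(t)$ be the size of the cluster of $u$ at time $t$ in the forest induced on $U'$. It is independent of $\eta_u$, and edges are removed from it at rate $c-1$. Given this cluster and the event $\eta_u<t$, the expected number of $i$ that touch an edge removed from it at time $t$ is at most $c(1+2p\La_u)$. Therefore
\[
\E|Z|+\Var Z\lesssim\sum_{u\in U'}\int_0^\infty\E\big(c^3\ind{c\ge3}\big)\,(1+p\La_u)\,\P\{\eta_u<t\}\,dt .
\]
The computation leading to \eqref{exact} applies to this cluster if only the steps with $i+1\in U'$ are kept. Take $k=3$ and $r=2$, and sum over $\lambda_1,\lambda_2\in U'$. This gives $\E(c^3\ind{c\ge3})\lesssim(ph(u))^2e^{5ph(u)}$. By \eqref{xu} and $h(u)\le\delta\La_u$, the integral is at most a constant times
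\[
\int_0^1p\,h(u)^2(1+p\La_u)e^{-p\La_u/2}\,dp\lesssim r(u)^2\le\delta\,r(u).\qedhere
\]
\end{proof}

\subsection{Poisson approximation}
Reveal first all $\omega_i$ with $i\in S$, and then the others in increasing order. The $\chi_v^\circ$ are adapted, with conditional probabilities
\[
q_v=\frac1{v-1}\sum_{u\in U',\,u<v}\min(x_u,x_v,e^{-t_u}),\qquad v\in U'.
\]
Let $Q=\sum q_v$ and $\mu=\E Q=\E D^\circ$. The minimum has mean $O(1/\La_u)$ by \eqref{xu}. For $p\le\frac14$ it exceeds $p$ with probability at least $\frac34\prod_{i>u}(1-\frac{2p}{i-1})\ge\frac34e^{-4p\La_u}$. So its mean is of order $1/\La_u$, and $\mu\asymp\rho$.

\begin{lemma}\label{Qlemma}
$\Var Q+\sum_v\E q_v^2\lesssim(\delta+o(1))\rho$.
\end{lemma}

\begin{proof}
Let $\beta=\max_{2\le v\le n}|U\cap[v-1]|/((v-1)\La_v)$. Distinguishing whether $v/n$ is small or not, we see that $\beta\to0$. We have $q_w\le\beta\La_wx_w$ and $q_w\le\sum_{u<w}x_u/(w-1)$, where $u$ ranges over $U'$. By \eqref{xu},
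\[
\sum_{w\in U'}\E\big((1+\La_wx_w)q_w^2\big)\lesssim\beta\sum_{\substack{u<w\\ u,w\in U'}}\frac1{(w-1)\La_u}\le\beta\rho .
\]
The terms of $Q$ that involve a given node $w$ sum to at most $Q_w=q_w+h(w)x_w$. Resampling $\omega_w$, for $w\in U'$, decreases $Q$ by at most $Q_w$. Resampling $\omega_i$, for $i\in S$, decreases $Q$ only if $\pi_i'=w\in U'$ and $t_i'>\eta_w$. For $w<i$ this has conditional probability $x_w/(i-1)$, and the decrease is again at most $Q_w$. The Efron--Stein inequality and \eqref{xu} give
\[
\Var Q\le\sum_{w\in U'}\E\big((1+\La_wx_w)Q_w^2\big)\lesssim\beta\rho+\sum_{w\in U'}r(w)^2\le(\beta+\delta)\rho .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thpoisson}]
Let $\delta$ tend to zero so slowly that \eqref{cutK} remains true. By Lemmas~\ref{Zlemma} and \ref{Qlemma}, each of
\[
\E|D-D^\circ|,\qquad\Var(D-D^\circ),\qquad\Var Q,\qquad\sum_v\E q_v^2
\]
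is $o(\mu)$. The martingale $D^\circ-Q$ has increments bounded by one. Its conditional variance $\sum q_v(1-q_v)$ is $\mu+o(\mu)$ in $L^1$ if $\mu\to\infty$, and it has mean $\mu+o(\mu)$ in any case. Hence $\E D\sim\Var D\sim\mu$.

If $\mu\to\infty$, the martingale central limit theorem gives $(D-\E D)/\sqrt\mu\claw\mathcal N(0,1)$, and the same holds for $\mathrm{Po}(\E D)$. If $\mu$ has a finite limit, then $\P\{D\ne D^\circ\}\to0$, and the Poisson limit theorem applies to $D^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sufficiency follows from Theorems~\ref{thnormal} and \ref{thpoisson}, applied along subsequences on which $\ell/n$ converges.

If $\rho(S)$ is bounded along a subsequence, then $n-\ell=o(n)$ there. So the integer-valued variable $D$ is tight, and no normalization has a normal limit.

Finally, let $\ell=O(N)$ along a subsequence, and suppose that $(X_{n;S}-a_n)/b_n\claw\mathcal N(0,1)$. By Theorem~\ref{thsmall}, the same holds for $(\frac n{N^2}W_S-\frac nNV_S)/b_n$ after centring. The two summands are independent. By Lemma~\ref{Wlemma}, $n/(N^2b_n)$ is bounded, and no limit point of $W_S-\log N$ is normal or degenerate. Cram\'er's decomposition theorem then forces $n/(N^2b_n)\to0$. Thus $(V_S-a_n')/b_n'\claw\mathcal N(0,1)$ for some $a_n'$ and $b'_n>0$. Since $V_S\ge0$, this implies $a_n'/b_n'\to\infty$. Hence $\log V_S-\log a_n'\to0$ in probability, which contradicts \eqref{Vdens}.
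\end{proof}

\section{The three selection rules}\label{rules}

\subsection{At most logarithmically many nodes}
Let $\ell/N\to c$ and $\zeta=\ii\theta\ne0$, and substitute $y=e^{-s}$. By \eqref{Ibounds}, the series \eqref{Psi} may be restricted to $\eps N<j\le N/\eps$ with a uniformly small error. There it is a Riemann sum. For $S=[\ell]$ we have $V_S=0$, and $\Psi_S(\theta)-\zeta\log N$ tends to
\begin{multline*}
\lim_{A\to\infty}\zeta\Big(1+\log A-\int_0^1\log\frac1y\int_c^A\frac{x\,dx}{(x+\zeta y)^2}\,dy\Big)\\
=\zeta\Big(1+\int_0^1\log(c+\zeta y)\,dy\Big)=(c+\zeta)\log(c+\zeta)-c\log c .
\end{multline*}

Now let $\min S\ge n/N^2$. This holds for the last $\ell$ labels, and with probability tending to one for random labels. Then $\alpha_\lambda=1-O(\log N/N)$ for all $\lambda\in S$. So $\Phi_j(s)=(cy+o(1))N$ for $j=O(N)$, and the limit becomes
\begin{equation}\label{limL}
\lim_{A\to\infty}\zeta\Big(1+\log A-\int_0^1\log\frac1y\int_0^A\frac{x\,dx}{(x+(c+\zeta)y)^2}\,dy\Big)=\zeta\log(c+\zeta).
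\end{equation}
For $c=0$ this computation is valid for every $S$. It gives $\zeta\log\zeta=\ii\theta\log|\theta|-\frac\pi2|\theta|$, as claimed in Theorem~\ref{thsmall}.

If $\min S\ge n/N^2$ and $\ell\to\infty$, then $\P\{\ell V_S\ge x\}\to e^{-x}$. For $c>0$, the term $-NV_S$ therefore contributes the factor $c/(c+\zeta)$. This proves Corollary~\ref{correls}(i). For fixed $\ell$, the variable $1-V_S$ converges to $\beta(\ell,1)$, in agreement with \cite{KP13}.

For $S=\{j\}$ we have $\P\{V_S\ge x\}=1-x^{\alpha_j}$ with $\alpha_j=\log j/(1+N)$. The law \eqref{stable} holds if and only if $NV_S\to0$ in probability, that is, if and only if $\alpha_j\log N\to0$. Corollary~\ref{single} follows.

\subsection{The first and the last nodes}
Let $N=o(\ell)$ and $\ell=o(n)$. Clearly $v([\ell])=\sum_{j>\ell}j^{-2}\sim1/\ell$. For the last $\ell$ labels, $\Phi_j(s)\sim\ell e^{-s}$ when $j=O(\ell)$. The tail bounds of Section~\ref{normalsub} then give
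\begin{equation}\label{vL}
v(S)\sim\int_0^\infty\int_0^\infty\frac{4xse^{-2s}}{(x+\ell e^{-s})^3}\,dx\,ds=\frac2\ell .
\end{equation}

Next let $\bar\ell=o(n)$; we use the notation of Section~\ref{many}. For $S=[\ell]$ we may take $K=0$, and all $x_u$ equal $1$. Hence $\mu\sim\bar\ell(\bar\ell-1)/(4n)$.

For the last $\ell$ labels we have $U=[\bar\ell]$ and $\rho\ge(\bar\ell-1)/\La_1$. If $\bar\ell=O(N)$, we may again take $K=0$. For $u<v$ in $U$,
\[
\P\{x_u>p,\ x_v>p\}=\prod_{i>\bar\ell}\Big(1-\frac{2p}{i-1}\Big).
\]
So the minimum in $q_v$ has mean $(1+o(1))/(2N)$, and $\mu\sim(\bar\ell-1)/(2N)$. Theorems~\ref{main}, \ref{thnormal} and \ref{thpoisson} now give Corollary~\ref{correls}(ii) and (iii) for $R_{n,\ell}$ and $L_{n,\ell}$.

\subsection{Randomly selected nodes}
Generate $S$ after the tree, in $\ell$ further steps. Each step marks a uniformly chosen unmarked node. In every step exactly one tree $\cT_i$ changes, and each $\cT_i$, regarded with its marks, is still a Markov chain. So Lemma~\ref{forest} and its proof remain valid. We add $S$ to the conditioning in $\|\cdot\|_*$ and to $\cG$. The bounds on $\|d_j\|_*$, the bound on $\|d_1\|_2$ and Lemma~\ref{window} are uniform in $S$, so they may be averaged over $S$.

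The proof in Section~\ref{normalsub} therefore applies to $Y_{n,\ell}$, with $\E v(S)$ in place of $v(S)$. With probability tending to one, all but $o(\ell)$ of the selected labels have $\alpha_\lambda=1-o(1)$. So \eqref{vL} holds in probability, and also in mean because $\ell v(S)\le4$.

The proof in Section~\ref{linear} applies as well. In a marking step we have $|\xi|\le|\cT_\iota|$, and the node is chosen among at least $cn$ nodes. The lower bound on the variance holds conditionally on $S$.

It remains to treat $x:=\bar\ell/n\to0$. For $B\subset[n]$ with $|B|\ge2$, let $w_B$ be the probability that $B$ is a component at some time. Each such component is split exactly once, so $\E(D\mid S)=\sum_Bw_B\ind{B\subset U}$ and $\sum_Bw_B=n-1$. We have $w_{\{u,v\}}\le1/(v-1)$ for $u<v$. For $u,v$ of order $n$,
\[
w_{\{u,v\}}\sim\frac1v\int_0^1(1-p)\Big(\frac un\Big)^p\Big(\frac vn\Big)^p\,dp .
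\]
Hence
\[
\frac1n\sum_{|B|=2}w_B\to\int_0^1\frac{(1-p)\,dp}{(p+1)(2p+1)}=\log\frac{3\sqrt3}4 .
\]
If $\bar\ell\to\infty$, it follows that $\E D\sim nx^2\log\frac{3\sqrt3}4$. If $\bar\ell$ is bounded, then $\E D\to0$.

For disjoint sets $B$, the events $\{B\subset U\}$ are negatively correlated. A given node lies in at most one component of each size, and two distinct intersecting sets $B,B'$ have a union of size at least three. Therefore
\[
\Var\E(D\mid S)\le n\sum_{k,k'\ge2}x^{k\vee k'\vee3}+x^2\sum_{|B|=2}w_B^2\lesssim nx^3+x^2\log n=o(nx^2).
\]
So the fluctuations of the conditional mean are negligible. Applying Theorem~\ref{thpoisson} conditionally on $S$ gives the remaining claims of Corollary~\ref{correls}.\qed

\end{document}
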